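\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}[1]{\mathcal K^{\langle #1\rangle}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Dimension of the spectrum of the Laplacian on simple nested fractals}
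\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of the Laplacian on an unbounded planar simple nested fractal has dimension strictly less than one, provided that a corner of the fractal can be cut off at two mirror-image points. This condition holds for all polygaskets, and for all nested fractals built from non-overlapping regular polygons with an odd number of vertices. Neither spectral decimation nor the good labelling property is needed. It follows that the eigenvalue counting function obeys an exact Weyl law outside a set of energies of density zero, and that for every bounded potential the spectrum of the Schr\"odinger operator occupies only a polynomially small fraction of $[0,E]$.

\bigskip
\noindent 2020 {\it MS Classification}: Primary: 28A80, 47A10; Secondary: 31C25, 35P20, 60J60.
\end{abstract}

\maketitle

\section{Introduction}

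Brownian motion on nested fractals was constructed by Lindstr{\o}m \cite{Lin}, and its description by Dirichlet forms can be found in \cite{Fuk,Bar,Kig}. Let $-H$ be its generator on the unbounded fractal $\K\infty$. The average distribution of the spectrum of $H$ is well understood: the integrated density of states exists \cite{Fuk}, and it is a power of the energy multiplied by a log-periodic function \cite{KL}. The present paper is concerned with the size of the spectrum as a set.

One reason to ask this question comes from random media. Kaleta, Olszewski and Pietruska-Pa{\l}uba \cite{KOP} constructed the reflected Brownian motion on nested fractals with the good labelling property as a tool for the study of random Schr\"odinger operators $\phi(H)+V_\omega$. Their programme led to the existence of the integrated density of states and to Lifshitz tails at the bottom of the spectrum \cite{BKOP1,BKOP2}. Away from the bottom, one must first know where the spectrum lies. In $\R^d$ the free spectrum is a half-line. On the Sierpi\'nski gasket it is a null set, consisting of a Cantor set and isolated eigenvalues \cite{RT,FS,Tep}. Its gaps are responsible for the good convergence of Fourier series \cite{Str1} and for an exact form of the Weyl law \cite{Str2}.

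These results on the gasket rest on \emph{spectral decimation}, which reduces the problem to the iteration of a rational function of one variable. Where this method is available, there are criteria for the existence of gaps \cite{Zhou,HSTZ,Kel}, and in some examples the dimension of the spectrum has been computed \cite{PS}. However, decimation requires special symmetry, typically a doubly transitive action on the vertices, and a regular polygon has this symmetry only when it is a triangle. The method fails already for the pentagasket, where gaps were observed numerically in \cite{ASST}; see the discussion in \cite[Section 3]{HSTZ}. For general finitely ramified fractals, Sabot \cite{Sab} replaced the decimation function by a rational map $T$ of several variables. He expressed the density of states through its dynamics, and asked for a counterpart of Kotani theory. His results do not bound the size of the spectrum, and in several variables there is no general reason for it to be small. For instance, the Cantor spectrum associated with the Basilica group is reported to have positive measure \cite{Amb}.

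Our main result (Theorem \ref{thm:main1}) says that \emph{the spectrum of $H$ has Hausdorff and local box-counting dimension strictly less than one whenever the fractal has a two-point cut}. Such a cut is a pair of mirror-image points separating the origin from infinity (Definition \ref{def:cut}). It exists for all polygaskets and for every fractal built from non-overlapping regular $k$-gons with $k$ odd (Example \ref{ex:cuts} and Proposition \ref{pro:polygon}). There is no restriction on the number of similitudes or on the spectral dimension. To our knowledge, even the vanishing of the Lebesgue measure of the spectrum has not appeared in the literature for a nested fractal without decimation. Theorem \ref{thm:main2} collects the consequences. The exact Weyl law of \cite{Str2} extends to all these fractals, and the spectrum of $H+V$ below $E$ has measure $O(E^s)$, with $s<1$, for every bounded potential $V$. In particular, this applies to every realization of a bounded alloy-type potential.

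Our approach is to study $T$ through the probability laws on $\R^r$ that reproduce the values of holomorphic functions. We show that for \emph{every} such law, almost every orbit of $T$ falls into a region corresponding to the resolvent set (Proposition \ref{pro:real}). The first step shows that otherwise waves would cross the cut without reflection. This idea is taken from the one-dimensional theory of Kotani \cite{Kot}, Breimesser and Pearson \cite{BP}, and Remling \cite{Rem}; see \cite{DFS} for its use in proving that spectra have measure zero. The second step is specific to fractals. A fully symmetric Neumann eigenfunction of a complex can be copied to all other complexes, in the same spirit as the folding in \cite{KOP}. Its intensity on the two points of the cut is then larger than at the origin, and this is incompatible with the absence of reflection. The estimate that detects this mismatch is related to Clark's $L^2$ bound for normalized Cauchy transforms \cite{Cla}. Since the conclusion holds for all laws, compactness makes it uniform. A stopping time argument then gives an exponential rate, and hence the bound on the dimension.

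We do not settle the question for all simple nested fractals. When the origin can be cut off at a single point, we prove only that the spectrum has gaps (Theorem \ref{thm:main3}). The Lindstr{\o}m snowflake has a cut of neither kind, and Remark \ref{rem:snow} shows that Proposition \ref{pro:real} is false for it.

Section 2 recalls the fractals and their Dirichlet forms. Section 3 introduces cuts and the map $T$. In Section 4 we state the main theorems, and prove them after a series of auxiliary results. The Appendix contains a lemma on boundary values of holomorphic functions of several variables.

\section{Unbounded simple nested fractals}

Let $L>1$, let $\Psi_i(x)=x/L+\nu_i$, $i=1,\dots,N$, be homotheties of $\R^2$, and let $\K0$ be their attractor. A fixed point $x$ of one of these maps is \emph{essential} if $\Psi_i(x)=\Psi_j(x')$ for some fixed point $x'$ and some $i\ne j$. We write $V_0$ for the set of essential fixed points and put $k=\#V_0$. Throughout the paper $k\ge3$.

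\begin{definition}[\textbf{Simple nested fractal}]
The set $\K0$ is a \emph{simple nested fractal} if it is connected, the maps $\Psi_i$ satisfy the open set condition, and the following hold.
\begin{enumerate}
\item (Nesting) $\Psi_i(\K0)\cap\Psi_j(\K0)=\Psi_i(V_0)\cap\Psi_j(V_0)$ for $i\neq j$.
\item (Symmetry) For distinct $x,x'\in V_0$, the reflection exchanging $x$ and $x'$ permutes the sets $\Psi_i(V_0)$.
\end{enumerate}
\end{definition}

We assume that $\nu_1=0$ and $0\in V_0$, and we put
\[
\K M=L^M\K0\quad(M\in\mathbb Z),\qquad \K\infty=\bigcup_{M\ge0}\K M .
\]
An \emph{$M$-complex} is a set $L^n\Psi_{i_1}\circ\dots\circ\Psi_{i_{n-M}}(\K0)$ with $n\ge M$. It is a translate of $\K M$, and its \emph{vertices} are the corresponding translates of the points of $L^MV_0$. We use the following facts from \cite{Lin} and \cite[Lemma 2.1, Proposition 2.1]{KOP}.
\begin{itemize}
\item[(G1)] $V_0$ is the vertex set of a regular $k$-gon $P$. The symmetry group $D_k$ of $P$ permutes the maps $\Psi_i$ by conjugation.
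\item[(G2)] A point of $V_0$ belongs to $\Psi_i(\K0)$ only when it is the fixed point of $\Psi_i$.
\item[(G3)] Distinct $M$-complexes meet only at common vertices, and a vertex lies in a bounded number of $M$-complexes.
\end{itemize}
By (G2), the origin lies in exactly one $M$-complex for each $M$.

Let $\mu$ be the Hausdorff measure on $\K\infty$, normalized by $\mu(\K0)=1$. The Brownian motion on $\K0$ is given by a $D_k$-invariant Dirichlet form $(\cE_0,\cF_0)$ on $L^2(\K0,\mu)$ with the following properties \cite{Fuk,Bar,Kig}. The space $\cF_0$ consists of continuous functions, it is compactly embedded in $L^2$, and every function on $V_0$ extends to an element of it. One has $|f(x)-f(x')|^2\le C\cE_0(f,f)$, and $\cE_0$ vanishes on constants. Finally, there is $\rho>1$ such that a continuous $f$ is in $\cF_0$ if and only if all $f\circ\Psi_i$ are, and then
\[
\cE_0(f,f)=\rho\sum_{i=1}^N\cE_0(f\circ\Psi_i,f\circ\Psi_i).
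\]
We put $\tau=N\rho$. The spectral dimension is $d_s=2\log N/\log\tau$.

On $\K M$ we use the form $\cE_M(f,f)=\rho^{-M}\cE_0(f(L^M\cdot),f(L^M\cdot))$, and we transfer it to the other $M$-complexes by translation. The form $\cE$ on $\K\infty$ is the sum of the forms of all $M$-complexes. Its domain consists of the continuous functions in $L^2$ that belong to the form domain on each complex and for which this sum is finite. The result does not depend on $M$. The \emph{Laplacian} $H\ge0$ is the self-adjoint operator associated with $\cE$.

The form $\cE_M$ defines the Neumann Laplacian on $\K M$. Its restriction to functions vanishing on $L^MV_0$ defines the Dirichlet Laplacian. Let $n^+_M(\lambda)$ and $n^-_M(\lambda)$ be the respective numbers of eigenvalues not exceeding $\lambda$, and let $\cS_M$ be the union of the two spectra. The integrated density of states is
\[
\ell(\lambda)=\lim_{M\to\infty}N^{-M}n^-_M(\lambda).
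\]
It satisfies $\ell(\tau\lambda)=N\ell(\lambda)$, so that $\lambda^{-d_s/2}\ell(\lambda)$ is periodic in $\log\lambda$.

\section{Cuts and the renormalization map}

\subsection{The concept of a two-point cut}

Let $S$ be the reflection in the line through the origin and the centre of $P$. It preserves every $\K M$ and permutes the $0$-complexes.

\begin{definition}[\textbf{Cut}]\label{def:cut}
A \emph{cut} is a finite $S$-invariant family $\cU$ of $0$-complexes that contains $\K0$. Its \emph{boundary} $\partial\cU$ is the set of points that belong both to a complex in $\cU$ and to a $0$-complex not in $\cU$. We call $\cU$ a \emph{two-point cut} if $\partial\cU=\{v,Sv\}$ with $v\ne Sv$. We call it a \emph{one-point cut} if $\partial\cU=\{v\}$.
\end{definition}

The simplest cut is $\{\K0\}$. By (G2) and (G3), its boundary consists of the vertices at which $\K0$ meets the other $0$-complexes of $\K1$.

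\begin{example}\label{ex:cuts}
The cut $\{\K0\}$ is a two-point cut whenever $k=3$. The same is true for the \emph{polygaskets}. These are the fractals with $N=k$, $4\nmid k$, in which the $k$ complexes form a ring and each of them touches its two neighbours at two different vertices. For the Vicsek set, $\{\K0\}$ is a one-point cut. For the Lindstr{\o}m snowflake its boundary has three points.
\end{example}

We call the fractal \emph{polygonal} if the polygons $\Psi_i(P)$ are contained in $P$ and have pairwise disjoint interiors.

\begin{proposition}\label{pro:polygon}
Let the fractal be polygonal. Then $\{\K0\}$ is a two-point cut if $k$ is odd, and a one-point cut if $k=4$.
\end{proposition}

\begin{proof}
Let $\K0+t$, $t\ne0$, be a $0$-complex of $\K1$ that meets $\K0$. We call such $t$ a neighbour. Since $t\in LP$, all neighbours lie in an angle of opening $\pi-2\pi/k$ with apex at the origin.

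The polygons $P$ and $P+t$ have a common vertex and disjoint interiors. They cannot have a common edge $[u,u']$. Indeed, the point $u+(u'-u)/L$ would then belong to both complexes, which contradicts nesting. So they meet at exactly one point. The set $D=P-P$ is a regular polygon centred at $0$, with $2k$ vertices for odd $k$ and $k$ vertices for even $k$. The point $t$ lies on its boundary and is a difference of two vertices of $P$. The only such points are the vertices of $D$ and, for even $k$, the midpoints of its edges. The midpoints correspond to common edges, so $t$ is a vertex of $D$. For $k=4$ just one vertex of $D$ lies in the angle described above, which proves the second claim.

Let $k\ge5$, and let $R$ be the circumradius of $D$. If $t\ne t'$ are neighbours, then $t-t'$ is not an interior point of $D$. Hence $|t-t'|\ge R\cos(\pi/k)>R(1-1/k)$. Among any four neighbours, two would subtend an angle of at most $\pi/3-2\pi/(3k)$. For these two,
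\[
|t-t'|\le 2R\sin\Big(\frac\pi6-\frac\pi{3k}\Big)\le R\Big(1-\sqrt3\sin\frac{\pi}{3k}\Big)<R\Big(1-\frac1k\Big).
\]
So there are at most three neighbours, and the boundary of $\{\K0\}$ has at most three points. This bound is trivial for $k=3$. The boundary is non-empty and $S$-invariant. For odd $k$, the origin is the only point of $V_0$ fixed by $S$, so the boundary has exactly two points.
\end{proof}

\subsection{The renormalization map and its properties}

Let $\Hp$ be the open upper half-plane and let $r=\lfloor k/2\rfloor+1$. Identify $V_0$ with $\mathbb Z/k\mathbb Z$. For $0\le j<r$, let $P_j$ be the orthogonal projection onto the span of the functions $\cos(2\pi jv/k)$ and $\sin(2\pi jv/k)$ of $v\in V_0$. Thus $P_0$ is the projection onto constants. The matrices commuting with $D_k$ are exactly the linear combinations of the $P_j$. The symbol $\one$ denotes a vector with all coordinates equal to $1$.

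Let $\cU$ be a finite family of $0$-complexes, and let $w=(w_0,\dots,w_{r-1})$ have non-zero coordinates. We define a symmetric matrix $B_\cU(w)$, indexed by the vertices of the complexes in $\cU$, by
\begin{equation}\label{eq:B}
f^{\mathsf T}B_\cU(w)f=\sum_{\Delta\in\cU}\ \sum_{j=0}^{r-1}w_j^{-1}\,f_\Delta^{\mathsf T}P_jf_\Delta .
\end{equation}
Here $f_\Delta$ is the restriction of $f$ to the vertices of $\Delta$, translated to $V_0$. We write $G_\cU(w)=B_\cU(w)^{-1}$ whenever the inverse exists. If $w\in\Hp^r$, then $\Im B_\cU(w)$ is negative definite, so $G_\cU(w)$ exists and $\Im G_\cU(w)$ is positive definite. The function $G_\cU$ is homogeneous of degree one. The matrix $G_\cU(\xi\one)$ is diagonal, with entries $\xi/d_\cU(v)$, where $d_\cU(v)$ is the number of complexes of $\cU$ containing $v$.

We regard $\K n$, $n\ge0$, as the family of its $0$-complexes. The restriction of $G_{\K1}(w)$ to $LV_0$ commutes with $D_k$, so it has the form $\sum_jT_j(w)P_j$. This defines a rational map $T=(T_0,\dots,T_{r-1})$, which sends $\Hp^r$ into itself. It is the renormalization map of \cite{Sab}, written in terms of Green matrices. We say that $T$ is \emph{defined at} $w\in(\overline\Hp\setminus\{0\})^r$ if $B_{\K1}(w)$ is invertible and all $T_j(w)$ are non-zero. Restricting an inverse matrix amounts to inverting a Schur complement, and Schur complements can be taken in stages. Therefore
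\begin{equation}\label{eq:iter}
G_{\K n}(w)\big|_{L^nV_0}=\sum_j(T^nw)_jP_j,\qquad w\in\Hp^r.
\end{equation}

We measure the distance of $w\in(\overline\Hp\setminus\{0\})^r$ from the diagonal by
\[
\psi(w)=\max_j\left|\frac{\sqrt{w_j}-\sqrt{w_0}}{\sqrt{w_j}+\sqrt{w_0}}\right|\in[0,1],
\]
where the roots are taken in the closed first quadrant. This function is continuous. It is comparable to $\max_j|w_j/w_0-1|$ as soon as either quantity is small. A real vector $w$ is called \emph{definite} if its coordinates are all positive or all negative. This is equivalent to $\psi(w)<1$.

\begin{lemma}\label{lem:attr}
\begin{enumerate}
\item There is $\varepsilon_0\in(0,1)$ such that, if $\psi(w)\le\varepsilon_0$, then $T$ is defined at $w$ and $\psi(Tw)\le\psi(w)/2$.
\item There is a holomorphic $m:\Hp^r\to\Hp$ such that $T^nw\to m(w)\one$ locally uniformly on $\Hp^r$. It satisfies $m\circ T=m$ and $m(\xi\one)=\xi$.
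\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_0B_{\K1}(w)=B_{\K1}(\one)+J$, where $\|J\|\le C\psi(w)$ for small $\psi(w)$. The entry $J(v,v')$ vanishes unless $v$ and $v'$ lie in a common $0$-complex. By (G2), each point of $LV_0$ lies in just one $0$-complex of $\K1$, and different points lie in different complexes. The Neumann series now shows that the restriction of $w_0^{-1}G_{\K1}(w)$ to $LV_0$ has off-diagonal entries $O(\psi(w)^2)$. Its diagonal entries are equal to each other, and they are $1+O(\psi(w))$. Hence $\psi(Tw)\le C\psi(w)^2$ and $|T_0(w)/w_0-1|\le C\psi(w)$. This gives (1).

It also shows that $T^nw$ converges to a multiple of $\one$ on the open set $\{w\in\Hp^r:\psi(w)<\varepsilon_0\}$. The iterates form a normal family, so the convergence extends to $\Hp^r$ by Vitali's theorem. Since $T(\xi\one)=\xi\one$, the limit $m$ is not constant, and it takes values in $\Hp$.
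\end{proof}

Now let $\cU$ be a one-point or a two-point cut. Put $e=\delta_v$ in the first case and $e=(\delta_v+\delta_{Sv})/\sqrt2$ in the second. Let $d$ and $d'$ be the numbers of $0$-complexes containing $v$ that are in $\cU$ and not in $\cU$, respectively. Define
\[
\alpha=\delta_0^{\mathsf T}G_\cU\delta_0,\qquad \beta=\delta_0^{\mathsf T}G_\cU e,\qquad \gamma=e^{\mathsf T}G_\cU e .
\]
At $w=\xi\one$ these functions take the values $\xi$, $0$ and $\xi/d$.

\begin{lemma}\label{lem:cut}
There is a holomorphic $h:\Hp^r\to\Hp$ such that $h(\xi\one)=\xi/d'$ and
\begin{equation}\label{eq:cut}
(\alpha-m)(\gamma+h)=\beta^2\quad\text{on }\Hp^r.
\end{equation}
\end{lemma}

\begin{proof}
For large $n$, let $\cU_n$ be the family of $0$-complexes of $\K n$ that are not in $\cU$. Put $h^{(n)}=e^{\mathsf T}G_{\cU_n}e$ and $q=\beta/(\gamma+h^{(n)})$. The functions $G_\cU(\delta_0-qe)$ and $qG_{\cU_n}e$ are $S$-invariant. On $\partial\cU$ they equal $(\beta-q\gamma)e$ and $qh^{(n)}e$, and these coincide. So together they define a solution of $B_{\K n}f=\delta_0$, and
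\[
G_{\K n}(0,0)=\alpha-\frac{\beta^2}{\gamma+h^{(n)}} .
\]
The left side tends to $m$ by \eqref{eq:iter}. The functions $h^{(n)}$ map $\Hp^r$ into $\Hp$, and $h^{(n)}(\xi\one)=\xi/d'$. Take for $h$ the limit of a convergent subsequence.
\end{proof}

The next lemma is the form in which we use the copying of symmetric eigenfunctions.

\begin{lemma}\label{lem:dom}
For every finite family $\cU$, every real vector $u$ and every $w\in\Hp^r$,
\[
\Im\big(u^{\mathsf T}G_\cU(w)u\big)\ \ge\ \frac{(u^{\mathsf T}\one)^2}{k\,\#\cU}\,\Im w_0 .
\]
\end{lemma}

\begin{proof}
Let $f=G_\cU(w)u$. Then $u^{\mathsf T}f$ is the complex conjugate of $\bar f^{\mathsf T}B_\cU(w)f$. By \eqref{eq:B} and the Cauchy--Schwarz inequality,
\[
\Im(u^{\mathsf T}f)=\sum_{\Delta\in\cU}\sum_j\frac{\Im w_j}{|w_j|^2}|P_jf_\Delta|^2
\ \ge\ \frac{\Im w_0}{|w_0|^2}\cdot\frac1{k\,\#\cU}\Big|\sum_{\Delta\in\cU}\one^{\mathsf T}f_\Delta\Big|^2 .
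\]
It remains to note that $u^{\mathsf T}\one=\one^{\mathsf T}B_\cU(w)f=w_0^{-1}\sum_\Delta\one^{\mathsf T}f_\Delta$.
\end{proof}

\section{The spectrum of the Laplacian}

\subsection{Boundary response of a complex}

All forms are extended bilinearly to complex functions, and $\cE_M-z$ stands for the form $\cE_M(f,f')-z\int ff'\,d\mu$. Let $z\notin\cS_M$. Every function $\varphi$ on $L^MV_0$ has a unique \emph{$z$-harmonic extension} $u_\varphi$ to $\K M$. It is characterized by $(\cE_M-z)(u_\varphi,f)=0$ for all $f$ in the form domain that vanish on $L^MV_0$. Define the matrix $Q_M(z)$ by
\[
\varphi^{\mathsf T}Q_M(z)\varphi'=(\cE_M-z)(u_\varphi,u_{\varphi'}).
\]
It commutes with $D_k$. It is invertible, because a non-zero vector in its kernel would extend to a Neumann eigenfunction. Hence
\[
Q_M(z)^{-1}=\sum_jY_{M,j}(z)P_j ,
\]
and this defines $Y_M=(Y_{M,0},\dots,Y_{M,r-1})$. We put
\[
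\cG_M=\{\lambda\in\R\setminus\cS_M:\ Y_M(\lambda)\text{ is definite}\},\qquad
\Sigma=\R\setminus\bigcup_{M\in\mathbb Z}\cG_M .
\]
Let $v_n$ be the number of vertices of $0$-complexes in $\K n$, and let $b=(Nk-v_1)/(N-1)$.

\begin{lemma}\label{lem:weyl}
\begin{enumerate}
\item $Y_M$ is holomorphic on $\mathbb C\setminus\cS_M$ and maps $\Hp$ into $\Hp^r$. Its coordinates are real and non-zero on $\R\setminus\cS_M$, and positive on $(-\infty,0)$. On $\Hp$ we have $Y_{M+1}(z)=T(Y_M(z))=\rho Y_M(\tau z)$.
\item $\cG_M$ is open, and $\cG_M\subset\cG_{M+1}=\tau^{-1}\cG_M$. Moreover, $\sigma(H)\subset\Sigma=\tau\Sigma$.
\item Let $\lambda\in\cG_0$. Put $\chi(\lambda)=0$ if $Y_0(\lambda)$ is positive, and $\chi(\lambda)=1$ if it is negative. Then
\[
n_0^+(\lambda)=\ell(\lambda)+b\chi(\lambda),\qquad n_0^-(\lambda)=\ell(\lambda)+(b-k)\chi(\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Holomorphy is clear. The identity $\bar\varphi^{\mathsf T}Q_M(z)\varphi=\cE_M(u_\varphi,\bar u_\varphi)-z\|u_\varphi\|_2^2$ gives the mapping properties in (1). The substitution $x\mapsto Lx$ gives $Q_{M+1}(z)=\rho^{-1}Q_M(\tau z)$ and $\cS_{M+1}=\tau^{-1}\cS_M$, and thus all the scaling relations.

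Let $M\le n\le\infty$ and $z\notin\cS_M$. Let $\mathcal V$ be the set of vertices of $M$-complexes in $\K n$. A function $f$ in the form domain of $\K n$ is the sum of a function vanishing on $\mathcal V$ and of the function that, on each $M$-complex, is the $z$-harmonic extension of $f|_{\mathcal V}$. All $M$-complexes are translates of one another. Together with (G3), this shows that the decomposition is an isomorphism onto the direct sum of their Dirichlet form domains and $\ell^2(\mathcal V)$. It splits the form $\cE_n-z$, where $\cE_\infty=\cE$, into two blocks. The first is the direct sum of the forms $\cE_M-z$ of the complexes with Dirichlet conditions, and it is boundedly invertible. The second is the bounded form $B$ on $\ell^2(\mathcal V)$ obtained from \eqref{eq:B} with $M$-complexes and $w=Y_M(z)$. For $n=M+1$, the Schur complement of $B$ onto $L^{M+1}V_0$ is $Q_{M+1}(z)$. This proves $Y_{M+1}=T\circ Y_M$.

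If $z=\lambda\in\cG_M$, then $B$ or $-B$ is bounded below by a positive constant. So $B$ and all its principal submatrices are boundedly invertible, and its Schur complements are definite. Taking $n=\infty$ gives $\lambda\notin\sigma(H)$, and taking $n=M+1$ gives $\lambda\in\cG_{M+1}$. This proves (2).

Finally, let $M=0$ and $\lambda\in\cG_0$. Counting the negative directions of the two blocks, we get
\[
n_0^+(\lambda)=n_0^-(\lambda)+k\chi(\lambda),\qquad n_n^-(\lambda)=N^nn_0^-(\lambda)+(v_n-k)\chi(\lambda).
\]
The recursion $v_{n+1}=Nv_n-(Nk-v_1)$ gives $v_n=(k-b)N^n+b$. Dividing by $N^n$ and letting $n\to\infty$, we obtain (3).
\end{proof}

\subsection{The main results}

We write $|\cdot|$ for Lebesgue measure.

\begin{theorem}\label{thm:main1}
Suppose that the simple nested fractal has a two-point cut. Then there are $s\in(0,1)$ and $C<\infty$ with the following properties.
\begin{enumerate}
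\item For every $\delta\in(0,1]$, the set $\Sigma\cap[0,1]$ can be covered by $C\delta^{-s}$ intervals of length $\delta$. In particular, $\sigma(H)$ has Hausdorff dimension at most $s$, and its bounded subsets have upper box-counting dimension at most $s$.
\item $|[0,E]\setminus\cG_0|\le CE^s$ for all $E\ge1$.
\end{enumerate}
This applies to all polygaskets and to all polygonal fractals with odd $k$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Under the assumption of Theorem \ref{thm:main1}, the following hold.
\begin{enumerate}
\item For all $\lambda>0$ outside a set whose intersection with $[0,E]$ has measure $O(E^s)$, the pair $(n_0^+(\lambda)-\ell(\lambda),\,n_0^-(\lambda)-\ell(\lambda))$ is equal to $(0,0)$ or to $(b,b-k)$.
\item The Neumann eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $\K0$ satisfy $\limsup_n\lambda_{n+1}/\lambda_n>1$, and so do the Dirichlet eigenvalues.
\item For every $\vartheta\in(0,1]$ and every real $V\in L^\infty(\K\infty)$,
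\[
\big|\sigma(H^\vartheta+V)\cap(-\infty,E]\big|=O(E^s)\quad\text{as }E\to\infty .
\]
In particular, $H^\vartheta+V$ has infinitely many spectral gaps.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main3}
Suppose that the simple nested fractal has a one-point cut, for example that it is polygonal with $k=4$. Then $\cG_0$ meets $(0,\infty)$. Consequently, $\sigma(H)$ has infinitely many gaps, and Theorem \ref{thm:main2}(2) holds.
\end{theorem}

The proofs of Theorems \ref{thm:main1} and \ref{thm:main3} are given at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Part (1) follows from Theorem \ref{thm:main1}(2) and Lemma \ref{lem:weyl}(3). The open set $\cG_0$ contains an interval $I\subset(0,\infty)$. Since $\tau\cG_0\subset\cG_0$, the intervals $\tau^nI$, $n\ge0$, contain no point of $\cS_0$. This gives (2).

For $n\ge0$, the set $\Sigma\cap[1,\tau]$ is covered by $C\tau^{\vartheta ns}$ intervals of length $\tau^{-\vartheta n}$. Since $\tau\Sigma=\Sigma$, the image of $\Sigma\cap[\tau^n,\tau^{n+1}]$ under $\lambda\mapsto\lambda^\vartheta$ is covered by $C\tau^{\vartheta ns}$ unit intervals. Summing over $n$, we cover $\sigma(H^\vartheta)\cap[0,E]$ by $O(E^s)$ unit intervals. The spectrum of $H^\vartheta+V$ is unbounded and lies within distance $\|V\|_\infty$ of $\sigma(H^\vartheta)$. This gives (3).
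\end{proof}

\subsection{Orbits of the renormalization map}

Let $\kappa(x)=(x-i)/(x+i)$ be the Cayley transform. For $z\in\Hp$, let $\omega_z$ be the harmonic measure of $\Hp$ at $z$. This is the Cauchy law with characteristic function $e^{itz}$, $t\ge0$. It is determined by the moments $\int\kappa^p\,d\omega_z=\kappa(z)^p$, $p\ge1$.

\begin{definition}[\textbf{Representing law}]\label{def:rep}
A probability measure $\bP$ on $\R^r$ \emph{represents} a point $a\in\Hp^r$ if $\int F\,d\bP=F(a)$ for every polynomial $F$ in $\kappa(w_0),\dots,\kappa(w_{r-1})$.
\end{definition}

The marginals of such a law are $\omega_{a_0},\dots,\omega_{a_{r-1}}$. The law itself may well be singular. Nevertheless, Lemma \ref{lem:bv} assigns boundary values $F^*$, defined $\bP$-almost surely, to bounded holomorphic functions $F$ on $\Hp^r$ and to holomorphic functions $F:\Hp^r\to\Hp$. These boundary values respect all polynomial identities.

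Fix a representing law $\bP$, and put
\[
W_n=(T^n)^*,\qquad y=m^*\in\overline\Hp\setminus\{0\}.
\]
The entries of $G_\cU\circ T^n$ have boundary values by polarization, and the identity $(B_\cU\circ T^n)(G_\cU\circ T^n)=I$ passes to the boundary. So, almost surely, $B_\cU(W_n)$ is invertible and $(G_\cU\circ T^n)^*=G_\cU(W_n)$. By induction, $W_n$ is real, $T$ is defined at $W_n$, and $W_{n+1}=T(W_n)$. In other words, $(W_n)$ is the orbit of a random point $W_0$ with law $\bP$.

For a function $F$ we abbreviate $(F\circ T^n)^*$ to $F_n$. Let $F^1,\dots,F^p:\Hp^r\to\Hp$ be holomorphic, with $F^l(\xi\one)=t_l\xi$ for some constants $t_l>0$. Lemmas \ref{lem:attr}(2) and \ref{lem:bv}(1) give
\begin{equation}\label{eq:weak}
\prod_{l=1}^p\kappa(F^l_n)\ \longrightarrow\ \prod_{l=1}^p\kappa(t_ly)\quad\text{weak-$*$ in }L^\infty(\bP),\ \text{ as }n\to\infty .
\end{equation}

\begin{lemma}\label{lem:real}
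On the event $\{y\in\R\}$ we have $\psi(W_n)\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $\kappa(W_{n,j})\to\kappa(y)$ weak-$*$. On the given event all these variables have modulus one, so they converge in $L^2$. Thus $W_n\to y\one$ in probability there, and $y\neq0$.
\end{proof}

Suppose now that $\zeta\in\Hp$ belongs to the support of the law of $y$. For $0<\delta<\frac12\Im\zeta$, let $\bP_\delta$ be the law $\bP$ conditioned on $\{|y-\zeta|<\delta\}$, and let $\bE_\delta$ be the corresponding expectation. The next lemma expresses the absence of reflection at the cut.

\begin{lemma}\label{lem:refl}
Let $\cU$ be a one-point or a two-point cut, and put $g=\gamma-\beta^2/(\alpha-\bar\zeta)$. Then $\Re\zeta=0$, and
\begin{equation}\label{eq:refl}
\lim_{\delta\to0}\limsup_{n\to\infty}\bE_\delta\big|\kappa(g_n)-\kappa(\zeta/d)\big|^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
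The function $g$ is a Schur complement of the matrix
$\big(\begin{smallmatrix}\alpha-\bar\zeta&\beta\\ \beta&\gamma\end{smallmatrix}\big)$,
whose imaginary part is positive definite. So $g$ maps $\Hp^r$ into $\Hp$. Also $g(\xi\one)=\xi/d$.

The variables $\alpha_n,\beta_n,\gamma_n$ are real. Hence $\Phi_n(x)=\gamma_n-\beta_n^2/(\alpha_n+x)$ maps $\Hp$ into $\overline\Hp$, and $g_n=\Phi_n(-\bar\zeta)$. From \eqref{eq:cut} and $m\circ T^n=m$ we get $(\alpha_n-y)(\gamma_n+h_n)=\beta_n^2$. When $y\in\Hp$, this reads $-\overline{h_n}=\Phi_n(-\bar y)$. The function $\kappa\circ\Phi_n$ is holomorphic and bounded by one, and $\kappa(-\bar x)=\overline{\kappa(x)}$. By Cauchy's estimate,
\begin{equation}\label{eq:close}
\big|\kappa(g_n)-\overline{\kappa(h_n)}\big|\le C\delta\qquad\bP_\delta\text{-almost surely},
\end{equation}
where $C$ depends only on $\zeta$.

Let $n\to\infty$, and then $\delta\to0$. By \eqref{eq:weak},
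\[
\bE_\delta\kappa(g_n)\to\kappa(\zeta/d),\qquad
\bE_\delta\kappa(h_n)\to\kappa(\zeta/d'),\qquad
\bE_\delta\big[\kappa(g_n)\kappa(h_n)\big]\to\kappa(\zeta/d)\kappa(\zeta/d').
\]
The first two limits and \eqref{eq:close} give $\kappa(\zeta/d)=\overline{\kappa(\zeta/d')}$, that is, $\zeta/d=-\bar\zeta/d'$. Hence $d=d'$ and $\Re\zeta=0$. The third limit and \eqref{eq:close} now give $\bE_\delta|\kappa(g_n)|^2\to|\kappa(\zeta/d)|^2$. Together with the first limit, this proves \eqref{eq:refl}.
\end{proof}

\begin{proposition}\label{pro:real}
Suppose that there is a two-point cut. Then, for every representing law, $y$ is almost surely real. Consequently, $\psi(W_n)\to0$ in probability.
\end{proposition}

\begin{proof}
Suppose not. Then some $\zeta\in\Hp$ is in the support of the law of $y$, and $\zeta=i|\zeta|$ by Lemma \ref{lem:refl}. Put $u_\pm=(\delta_0\pm\sqrt d\,e)/\sqrt2$ and
\[
U_\pm=u_\pm^{\mathsf T}G_\cU u_\pm=\tfrac12(\alpha+d\gamma)\pm\sqrt d\,\beta .
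\]
Then $U_\pm(\xi\one)=\xi$. Because the cut has two points, $u_\pm^{\mathsf T}\one=(1\pm\sqrt{2d})/\sqrt2\ne0$ for both signs. So by Lemma \ref{lem:dom} there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{eq:dom}
\Im U_\pm(w)\ge\epsilon\Im w_0,\qquad w\in\Hp^r .
\end{equation}

We first pass to a limit law. Let $F$ be a real linear combination of $w_0,\alpha,\beta,\gamma$ that maps $\Hp^r$ into $\Hp$. Then $F(\xi\one)=t\xi$ with $t>0$. Apply \eqref{eq:weak} to the powers of $\kappa(F_n/|\zeta|)$. Since $F_n$ is real, it follows that the $\bP_\delta$-law of $F_n/|\zeta|$ converges to $\bE_\delta[\omega_{ty/|\zeta|}]$ as $n\to\infty$. As $\delta\to0$, these mixtures converge to $\omega_{it}$. The choices $F=w_0,\alpha,\gamma,U_+$ give tightness at both stages. So the $\bP_\delta$-laws of $|\zeta|^{-1}(W_{n,0},\alpha_n,\beta_n,\gamma_n)$ have a limit point as $n\to\infty$, and these limit points have a limit point as $\delta\to0$. Let $(X,\tilde\alpha,\tilde\beta,\tilde\gamma)$ be a random vector with this last law. For every $F$ as above, the corresponding linear combination $\tilde F$ has law $\omega_{it}$, so that
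\begin{equation}\label{eq:cos}
\bE\cos\tilde F=e^{-t}.
\end{equation}

By \eqref{eq:refl}, we have $\tilde\gamma-\tilde\beta^2/(\tilde\alpha+i)=i/d$ almost surely. Taking imaginary and real parts gives $d\tilde\beta^2=1+\tilde\alpha^2$ and $d\tilde\gamma=\tilde\alpha$. Therefore $\tilde U_+\tilde U_-=-1$, which implies
\begin{equation}\label{eq:one}
\frac1{1+\tilde U_+^2}+\frac1{1+\tilde U_-^2}=1 .
\end{equation}

Let $U$ be either of $U_\pm$, and let $a>0$. For $t>a/\epsilon$, both $tU+aw_0$ and $tU-aw_0$ map $\Hp^r$ into $\Hp$, by \eqref{eq:dom}. So \eqref{eq:cos} gives
\[
\bE\big[\cos(t\tilde U)(1-\cos aX)\big]=e^{-t}-\tfrac12\big(e^{-t-a}+e^{-t+a}\big)\le0 .
\]
For $0\le t\le a/\epsilon$, the same expectation is at most $\bE(1-\cos aX)=1-e^{-a}$. Since $(1+x^2)^{-1}=\int_0^\infty e^{-t}\cos(tx)\,dt$, we conclude that
\[
\bE\,\frac{1-\cos aX}{1+\tilde U^2}\le\frac a\epsilon\,(1-e^{-a}).
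\]
Add the inequalities for $U_+$ and $U_-$, and use \eqref{eq:one}. The result is $1-e^{-a}\le\frac{2a}\epsilon(1-e^{-a})$, which is false for $a<\epsilon/2$. So $y$ is real. The last claim follows from Lemma \ref{lem:real}.
\end{proof}

We now make this statement quantitative. A \emph{curve} is a holomorphic map $Y:\Hp\to\Hp^r$ whose boundary values $Y(\lambda)$ are real for almost every $\lambda$. The law of $Y$ under $\omega_z$ represents $Y(z)$. Hence $T$ is defined at $Y(\lambda)$ for almost every $\lambda$, and $T\circ Y$ is again a curve, with boundary values $T(Y(\lambda))$. We call a pair $(Y,z)$, where $Y$ is a curve and $z\in\Hp$, \emph{admissible} if $\psi(Y(z))\le\varepsilon_0$.

\begin{lemma}\label{lem:unif}
Suppose that there is a two-point cut. Then there is $n_0\ge1$ such that, for every admissible pair $(Y,z)$,
\[
\omega_z\big\{\lambda:\psi(T^{n_0}Y(\lambda))<\varepsilon_0^4\big\}\ge\tfrac12 .
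\]
\end{lemma}

\begin{proof}
Let $\cO_n$ be the set of $w\in(\R\setminus\{0\})^r$ such that $T$ is defined at $w,\dots,T^{n-1}w$ and $\psi(T^nw)<\varepsilon_0^4$. These sets are open and invariant under positive scalars. They increase with $n$, by Lemma \ref{lem:attr}(1).

Suppose that the lemma fails. For each $l$, take an admissible pair $(Y,z)$ that violates it with $n_0=2l$. Let $\bP^l$ be the law of $T^lY/|(T^lY(z))_0|$ under $\omega_z$. Then $\bP^l(\cO_l)<\frac12$. The law $\bP^l$ represents a point $a^l$ with $|a^l_0|=1$ and $\psi(a^l)\le2^{-l}$. Along a subsequence, $a^l\to\xi\one$ for some $\xi\in\overline\Hp$ with $|\xi|=1$. The marginals of $\bP^l$ are Cauchy laws with convergent parameters, so we may also assume that $\bP^l\to\bP$ weakly on $\R^r$.

If $\xi$ is real, then $\bP$ is the point mass at $\xi\one\in\cO_0$. Otherwise $\bP$ represents $\xi\one$, and $\bP(\cO_n)\to1$ by Proposition \ref{pro:real}. In both cases $\bP(\cO_n)>\frac12$ for some $n$. Since $\cO_n$ is open, $\bP^l(\cO_l)\ge\bP^l(\cO_n)>\frac12$ for large $l$ in the subsequence. This is a contradiction.
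\end{proof}

\begin{proposition}\label{pro:exp}
Suppose that there is a two-point cut. Then, for every admissible pair $(Y,z)$ and every $l\ge0$,
\[
\omega_z\big\{\lambda:T^lY(\lambda)\text{ is not definite}\big\}\le(2/3)^{\lfloor l/n_0\rfloor}.
\]
\end{proposition}

\begin{proof}
Let $p_l$ be the supremum of the left side over all admissible pairs. It suffices to show that $p_{n_0+l}\le\frac23p_l$.

Fix an admissible pair $(Y,z)$. Put $Z=T^{n_0}\circ Y$, let $A=\{\lambda:\psi(Z(\lambda))<\varepsilon_0^4\}$, and let $u(z')=\omega_{z'}(A)$. Then $u(z)\ge\frac12$ by Lemma \ref{lem:unif}. The functions $(\sqrt{Z_j}-\sqrt{Z_0})/(\sqrt{Z_j}+\sqrt{Z_0})$ are holomorphic on $\Hp$ and bounded by one. The two-constants theorem gives
\[
\psi(Z(z'))\le\varepsilon_0^{4u(z')},\qquad z'\in\Hp .
\]
Thus $(Z,z')$ is admissible whenever $u(z')\ge\frac14$.

Run a planar Brownian motion from $z$ until it leaves $\Hp$. Its exit point has law $\omega_z$. Along the path, $1-u$ is a bounded non-negative martingale that starts at a value not exceeding $\frac12$. So the path reaches $\{u=\frac14\}$ with probability at most $\frac23$. If it does, then by the strong Markov property the conditional probability that $T^lZ$ is not definite at the exit point is at most $p_l$. If it does not, then the exit point is almost surely in $A$, because $u$ converges along the path to the indicator of $A$ at the exit point. On $A$, the vector $T^lZ$ is definite by Lemma \ref{lem:attr}(1). Hence $p_{n_0+l}\le\frac23p_l$.
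\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Lemma \ref{lem:weyl}(1), the maps $Y_M=T^M\circ Y_0$, $M\ge0$, are curves. By Lemma \ref{lem:attr}(2), the pair $(Y_{M_0},i)$ is admissible for some $M_0$. The density of $\omega_i$ is bounded below on $[0,1]$. So Proposition \ref{pro:exp} gives, with $\theta=(2/3)^{1/n_0}$,
\begin{equation}\label{eq:meas}
\big|[0,1]\setminus\cG_M\big|\le C\theta^M,\qquad M\ge0 .
\end{equation}

The coordinates of $Y_M$ can change sign only at points of $\cS_M$. By Dirichlet--Neumann bracketing, the number of these points in $[0,1]$ is at most $2n_M^+(1)\le2N^Mn_0^+(1)$. Thus $[0,1]\setminus\cG_M$ is a union of at most $CN^M$ intervals and points. By \eqref{eq:meas}, it can be covered by $CN^M$ intervals of length $(\theta/N)^M$. This set contains $\Sigma\cap[0,1]$, so (1) holds for every $s\ge\log N/\log(N/\theta)$. The statements about $\sigma(H)$ follow because $\sigma(H)\subset\Sigma=\tau\Sigma\subset[0,\infty)$.

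Since $\cG_0=\tau^M\cG_M$, the bound \eqref{eq:meas} also gives $|[0,\tau^M]\setminus\cG_0|\le C(\tau\theta)^M$. So (2) holds for every positive $s\ge1-\log(1/\theta)/\log\tau$. Both thresholds are less than one. The last sentence of the theorem follows from Example \ref{ex:cuts} and Proposition \ref{pro:polygon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We first show that $\rho<N$. Let $R$ be the largest effective resistance in $\K0$ between two points of $V_0$, attained at $x,x'$. The resistance in $\K1$ between $Lx$ and $Lx'$ is $\rho R$. By the triangle inequality it is at most $nR$, where $n$ is the length of a shortest chain of $0$-complexes joining these points. If $n=N$, then the intersection graph of the $0$-complexes of $\K1$ is a path. This is impossible, since the rotation by $2\pi/k$ induces an automorphism of order $k\ge3$. So $\rho\le n<N$.

Let $F=m\circ Y_0$, and let $\bP$ be the law of $Y_0$ under $\omega_i$. The functions $\kappa(Y_{n,0})$ converge boundedly on $\Hp$ to $\kappa(F)$, so their boundary values converge weak-$*$. Comparing with \eqref{eq:weak}, we see that $F(\lambda+i0)=y(Y_0(\lambda))$ almost everywhere.

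Suppose that $\cG_0$ does not meet $(0,\infty)$. Then no $\cG_n$ does, so $\psi(Y_n(\lambda))=1$ for almost every $\lambda>0$ and all $n$. By Lemma \ref{lem:real}, $F(\lambda+i0)$ is non-real for almost every $\lambda>0$. By Lemma \ref{lem:refl}, its argument is $\pi/2$. On the other hand, $Y_{n,0}$ is positive on $(-\infty,0)$. Hence $\arg Y_{n,0}(z)\le\pi\omega_z((0,\infty))$, and the same bound holds for $F$. So the bounded harmonic function $\arg F$ has boundary values $0$ on $(-\infty,0)$ and $\pi/2$ on $(0,\infty)$. It follows that $F(z)=c(-z)^{-1/2}$ with $c>0$. But $F(z)=\rho F(\tau z)$ by Lemma \ref{lem:weyl}(1). This forces $\rho^2=\tau$, that is, $\rho=N$, which is a contradiction.

The remaining claims follow from Lemma \ref{lem:weyl}(2), as in the proof of Theorem \ref{thm:main2}(2).
\end{proof}

\begin{remark}
Proposition \ref{pro:exp} holds for every curve. Let $V$ be a bounded potential that has the same $D_k$-invariant restriction to all $0$-complexes, and define $Y_M$, $M\ge0$, for $H+V$. These maps are again curves related by $T$, and definiteness again excludes spectrum. The covering argument above then shows that, if there is a two-point cut, the spectrum of the periodic operator $H+V$ has dimension at most $s$ as well.
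\end{remark}

\begin{remark}\label{rem:snow}
The conclusion of Proposition \ref{pro:real} fails for the Lindstr{\o}m snowflake. Let $w_j=x$ for even $j$ and $w_j=-1/x$ for odd $j$, where $x$ has law $\omega_i$. The law of $w$ represents $i\one$. For such $w$, the form \eqref{eq:B} couples only opposite vertices of a complex, so $\K1$ splits into independent straight chains. The chains ending at the corners have length three, and $T$ acts on this family by $x=\cot\varphi\mapsto\cot3\varphi$. Hence almost no orbit ever becomes definite. We do not know whether the spectrum of the Laplacian on the snowflake has measure zero.
\end{remark}

\appendix
\section{}

The lemma below is a variant of known results on Henkin measures and on the functional calculus for commuting contractions; compare \cite{BDO}. We include a proof. Let $\bP$ represent a point of $\Hp^r$. By a \emph{polynomial} we mean here a polynomial in the variables $\sigma_j=\kappa(w_j)$, which identify $\Hp^r$ with the unit polydisc. Let $\cA$ be the algebra of quotients $F/G$, where $F,G\in H^\infty(\Hp^r)$ and $G$ has no zeros.

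\begin{lemma}\label{lem:bv}
There is an algebra homomorphism $F\mapsto F^*$ from $\cA$ to the $\bP$-almost surely finite random variables, with $F^*=F$ for polynomials, which has the following properties.
\begin{enumerate}
\item If $F\in H^\infty(\Hp^r)$, then $|F^*|\le\|F\|_\infty$. If a bounded sequence $(F_n)$ in $H^\infty(\Hp^r)$ converges pointwise to $F$, then $F_n^*\to F^*$ weak-$*$ in $L^\infty(\bP)$.
\item If $F:\Hp^r\to\Hp$ is holomorphic, then $F$ and $1/F$ belong to $\cA$. Moreover, $F^*\in\overline\Hp\setminus\{0\}$ and $(\kappa\circ F)^*=\kappa(F^*)$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsc{Step 1.} We show that a uniformly bounded sequence of polynomials $F_n$ that tends to $0$ pointwise on $\Hp^r$ also tends to $0$ weak-$*$ in $L^\infty(\bP)$. We use induction on $r$, the case of constants being trivial. Polynomials in $\sigma$ and $\bar\sigma$ are dense in $L^1(\bP)$, and powers of $\sigma$ can be absorbed into $F_n$. So it suffices to prove that $\int F_n\bar\sigma^{\nu}\,d\bP\to0$ for each multi-index $\nu$. We do this for all such sequences at once, by a second induction on $|\nu|$.

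For $\nu=0$ the claim follows from Definition \ref{def:rep}. If $\nu_j>0$, write $F_n=F_n'+\sigma_jF_n''$, where $F_n'$ does not depend on $\sigma_j$. Both sequences are uniformly bounded, by the maximum principle, and both tend to $0$ pointwise. The marginal of $\bP$ on the other $r-1$ coordinates is a representing law. By the first induction, $F_n'\to0$ weak-$*$ for this marginal. Conditioning on these coordinates gives the same for $\bP$. Since $\sigma_j\bar\sigma_j=1$ on $\R^r$, the second induction applies to $\int\sigma_jF_n''\bar\sigma^\nu\,d\bP$.

\smallskip
\textsc{Step 2.} The Fej\'er means of $F\in H^\infty(\Hp^r)$ are polynomials bounded by $\|F\|_\infty$ that converge to $F$ locally uniformly. By Step 1, all uniformly bounded sequences of polynomials converging pointwise to $F$ have one and the same weak-$*$ limit. Call it $F^*$.

To prove the continuity in (1), we may assume that $F_n\to0$. Fix $\varphi\in L^1(\bP)$. Choose polynomials $G_n$ such that $\|G_n\|_\infty\le\|F_n\|_\infty$, $G_n-F_n\to0$ pointwise, and $\int(G_n-F_n^*)\varphi\,d\bP\to0$. By Step 1, $\int F_n^*\varphi\,d\bP\to0$.

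The identity $(FG)^*=F^*G^*$ is clear when $G$ is a polynomial. It extends to all $G\in H^\infty(\Hp^r)$ by the continuity just proved.

\smallskip
\textsc{Step 3.} Let $G\in H^\infty(\Hp^r)$ have no zeros. The functions $G_n=\exp(\frac1n\log G)$ converge boundedly to $1$, so $G_n^*\to1$ weak-$*$. Since $(G_n^*)^n=G^*$, every $G_n^*$ vanishes on $\{G^*=0\}$. Hence this event is null, and $(F/G)^*=F^*/G^*$ extends the homomorphism to $\cA$.

If $F:\Hp^r\to\Hp$ is holomorphic, then $F=i(1+\kappa\circ F)/(1-\kappa\circ F)$, and neither the numerator nor the denominator has zeros. Together with $|(\kappa\circ F)^*|\le1$, this gives (2).
\end{proof}

\end{document}
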